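\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\kloc}{\kappa_f^{\mathrm{loc}}}
\newcommand{\Euler}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Torsion, spectrum and smooth fillings]{Analytic torsion, the spectrum and smooth fillings:\\ short proofs}
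\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson and Freixas i Montplet have computed the logarithmic growth of the BCOV invariant along a Calabi--Yau degeneration from the Hodge theory of its vanishing cycles. We give a short proof of their theorem. The torsions of all the bundles of holomorphic forms satisfy one polynomial identity, whose second Taylor coefficient yields the theorem for isolated and non-isolated singularities at once. We also simplify its two applications. Positivity for terminal Brieskorn--Pham singularities follows by counting the fibers of a map of finite sets. The absence of birational smooth fillings is proved without analytic torsion, and for all isolated canonical singularities in relative dimension at least three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The BCOV obstruction}
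A family of Calabi--Yau manifolds over a punctured disc may have finite monodromy and yet admit no smooth central fiber, even after base change \cite{Voisin,Wang}. Eriksson and Freixas i Montplet \cite{EF} detect this through the growth of the BCOV invariant $\tau_{\mathrm{BCOV}}$ of \cite{FLY,EFM2}. Their main theorem is a formula for the rate of growth. The purpose of this article is to give a simpler proof of that formula and of its applications.

\subsubsection{}
By a \emph{degeneration} we mean a flat projective morphism $f\colon X\to\DD$ from a complex manifold of dimension $n+1$ to a disc, submersive over $\DD^\times$. As in \cite{EF}, we assume either that the critical points are isolated, or that $f$ is the restriction of a projective morphism over an algebraic curve. We shrink $\DD$ whenever convenient. For a positive function $u$ on $\DD^\times$ we write
\[
\ord u=c\qquad\text{if}\qquad \log u(t)=c\log|t|^2+o(\log|t|)\quad(t\to0).
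\]
A Calabi--Yau manifold is a compact connected K\"ahler manifold with trivial canonical bundle. If the smooth fibers are Calabi--Yau, we fix a frame $\eta$ of $f_*K_{X/\DD}$, and we let $B$ be its divisor as a section of $K_{X/\DD}$. The number to be computed is $\kappa_f=\ord\tau_{\mathrm{BCOV}}(X_t)$.

\subsubsection{}
The vanishing cohomology lies in an exact sequence of mixed Hodge structures
\begin{equation}\label{eq:les}
\cdots\to H^k(X_0)\to H^k(X_\infty)\to H^k(X_0,\varphi_f)\to H^{k+1}(X_0)\to\cdots,
\end{equation}
where $H^k(X_\infty)$ is the limit mixed Hodge structure \cite{PS}. The semi-simple part $T_s$ of the monodromy acts on this sequence, trivially on $H^*(X_0)$. Write each eigenvalue of $T_s$ on $\Gr_F^pH^k(X_0,\varphi_f)$ as $e^{-2\pi i\lambda}$, with $n-p<\lambda\le n-p+1$. This defines a multiset $\mathrm{Sp}^k$ of \emph{spectral numbers} in $(0,n+1]$. For a function $\psi$, we put
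\[
\langle\psi(\lambda)\rangle=\sum_k(-1)^k\sum_{\lambda\in\mathrm{Sp}^k}\psi(\lambda).
\]
Thus $\langle1\rangle=\chi(\varphi_f)$. Let $\alpha^{p,q}$ be the sum of the fractional parts $\{\lambda\}$ coming from $\Gr_F^pH^{p+q}(X_0,\varphi_f)$, and let $\alpha^p=\sum_q(-1)^q\alpha^{p,q}$. We also set
\[
\rho=\frac{n+1}2,\qquad \epsilon=\frac{1+(-1)^n}2,\qquad
\widetilde B_2(x)=\{x\}^2-\{x\}+\frac16 .
\]

\begin{theoremintro}[{\cite[\S6.3--6.4]{EF}}]\label{thm:A}
For a degeneration of Calabi--Yau manifolds of dimension $n\ge2$, the order $\kappa_f$ exists, and
\begin{equation}\label{eq:kappa}
\kappa_f=\kloc-\frac{\chi(X_\infty)}{12}\,\alpha^{0,n}-\frac{(-1)^n}{12}\int_Bc_n(\Omega_X),
\end{equation}
where
\begin{align}
\kloc&=\Bigl\langle\frac12(\lambda-\rho)^2-\frac12\widetilde B_2(\lambda)-\frac{n-1}{24}\Bigr\rangle\label{eq:loc1}\\
&=-\frac{n+1-3\epsilon}{24}\chi(\varphi_f)+\sum_{0\le2p<n}(n-2p)\Bigl((-1)^p\alpha^p+\chi(F^{n-p+1}\varphi_f)\Bigr).\label{eq:loc2}
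\end{align}
If $X_0$ is integral and Du Bois, for instance if it has canonical singularities, then $\kappa_f=\kloc$.
\end{theoremintro}

Formula \eqref{eq:loc2} is the one given in \cite{EF} for general singularities. Formula \eqref{eq:loc1} appears there for isolated singularities. A germ with spectral numbers $\lambda_1,\dots,\lambda_\mu$ then contributes according to
\begin{equation}\label{eq:germ}
(-1)^{n+1}\frac{\kloc}{\mu}=\frac{n-1}{24}-\frac12V_f+\frac12\beta_f,
\end{equation}
where $V_f$ and $\beta_f$ are the averages of $(\lambda_j-\rho)^2$ and $\widetilde B_2(\lambda_j)$. In \cite{EF} the invariant $\kloc$ is defined for every isolated germ, without a Calabi--Yau family. We prove \eqref{eq:germ} in that generality in \S\ref{subsec:germs}.

\subsection{A generating identity for the torsions}

\subsubsection{}\label{sss:gauss}
Let $b\colon\widehat X\to X$ be a projective resolution of the blow-up of the Jacobian ideal of $f$, bijective off the critical locus. Let $F$ be the divisor defined by that ideal on $\widehat X$. The differential $df$ gives an exact sequence of vector bundles
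\begin{equation}\label{eq:gauss}
0\to U\to b^*T_X\to H\to0,\qquad H=\Oc(-F),
\end{equation}
and $U$ restricts to $T_{X_t}$ for $t\ne0$. Let $x_1,\dots,x_n$ be the Chern roots of $U$, and $h=c_1(H)$. We define two polynomials in a variable $y$:
\begin{align*}
C(y)&=\int_F\frac{g(h)-g(0)}h\prod_{i=1}^ng(x_i),& g(x)&=\frac{x(1-ye^{-x})}{1-e^{-x}},\\
M(y)&=\sum_{p=0}^{n+1}m_py^p,& m_p&=\bigl\langle\max(0,1-|\lambda-p|)\bigr\rangle.
\end{align*}
The first is a Hirzebruch genus localized on the critical locus. The second shares each spectral number between the two neighboring integers.

Fix a K\"ahler form $\omega$ on $X$. If the singularities are not isolated, we take it to extend to a smooth projective compactification of $f$. Let $t_p=\ord\tau(X_t,\Omega^p_{X_t})$ be the order of the holomorphic analytic torsion.

\begin{theoremintro}\label{thm:B}
For every degeneration, the orders $t_p$ exist and
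\begin{equation}\label{eq:main}
(1-y)\sum_{p=0}^n(-y)^pt_p=C(y)-M(y).
\end{equation}
\end{theoremintro}

Theorem \ref{thm:A} comes from the expansion of \eqref{eq:main} to second order at $y=1$. The torsion asymptotics of \cite{EF} for isolated singularities come from its expansion at $y=0$; see Corollary \ref{cor:euler}.

\subsubsection{}
The analytic inputs are those of \cite{EF}: Yoshikawa's theorem on Quillen metrics \cite{Y98,Y07}, and the form of Schmid's estimates given in \cite{EFM2}. The difference is that we work throughout with the determinants of the vector bundles $\Omega_X^p$ of \emph{absolute} forms, and divide by $1-y$ only at the end. These determinants satisfy Serre duality exactly, and their behavior under a blow-up is elementary.

Several steps of \cite{EF} then disappear. We need neither the K\"ahler extensions of the relative forms, nor their comparison with logarithmic extensions through the Du Bois complex, nor the formula for their duality defect. We do not invoke the asymptotics of the Quillen--BCOV metric from \cite{EFM1}. For isolated singularities, we use no globalization of germs, no test families to fix constants, and no Irwin--Hall measure.

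The individual techniques have precedents. The residue computation in Section \ref{sec:L2} is of the kind made in \cite[\S3]{EFM2}, and the use of \eqref{eq:gauss} in Section \ref{sec:Quillen} follows \cite{Y07} and \cite[\S5]{FLY}. The expansion in Section \ref{sec:BCOV} is a localized form of the computation of Libgober and Wood \cite{LW}. Becerra, Katzarkov and Lupercio \cite{BKL} use a logarithmic form of the latter to compute $V_f$ on a resolution.

\subsection{Positivity and smooth fillings}

\subsubsection{}
The first application concerns the sign of \eqref{eq:germ}. Let $\lambda_{\min}$ be the least spectral number of a germ. Hertling's inequality is
\begin{equation}\label{eq:hertling}
V_f\le\frac{n+1-2\lambda_{\min}}{12}.
\end{equation}
It is an equality for quasi-homogeneous germs \cite{Hertling}, but it can fail in general \cite{BKL}.

\begin{theoremintro}[{\cite[\S7.1, \S7.5]{EF}}]\label{thm:C}
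Let $f\colon(\CC^{n+1},0)\to(\CC,0)$ define an isolated singularity, with $n\ge3$. Then $(-1)^{n+1}\kloc>0$ in each of the following cases:
\begin{enumerate}
\item $\lambda_{\min}>3/2$ and \eqref{eq:hertling} holds;
\item $f=z_0^{a_0}+\dots+z_n^{a_n}$ and the singularity is terminal.
\end{enumerate}
\end{theoremintro}

The substantial case is the second. In \cite{EF} it is divided into two ranges, treated by a convex order theorem and by an induction on generalized Bernoulli sums. Section \ref{sec:BP} replaces both by one count.

\subsubsection{}
Following \cite{EF}, a \emph{birational smooth filling} of $f$ is a proper submersion $Y\to\DD$ with Calabi--Yau fibers such that, for some $N\ge1$, the fiber $Y_s$ is bimeromorphic to $X_{s^N}$ for every $s\neq0$. The morphism $Y\to\DD$ need not be projective, and the bimeromorphic maps need not vary continuously. For the singularities of Theorem \ref{thm:C}, such fillings are excluded in \cite{EF} by means of $\kappa_f\neq0$ and the birational invariance of $\tau_{\mathrm{BCOV}}$ \cite{FZ}. A direct argument gives more.

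\begin{theoremintro}\label{thm:D}
Let $f\colon X\to\DD$ be a degeneration of Calabi--Yau manifolds of dimension $n\ge3$. If $X_0$ is singular, and its singularities are isolated and canonical, then $f$ has no birational smooth filling.
\end{theoremintro}

This contains the geometric conclusion of \cite[Conjecture A]{EF}. It does not settle the sign of $\kappa_f$ predicted there. Earlier obstructions rest on variations of Hodge structure \cite{Voisin}, on minimal models \cite{Wang}, and on motivic zeta functions \cite{LN}. Our proof, in Section \ref{sec:fill}, is independent of the other sections. We show that a filling would make the periods of $\eta$ single-valued, which a singular point forbids.

\section{Absolute differentials and \texorpdfstring{$L^2$}{L2} metrics}\label{sec:L2}

In this section we introduce the line bundles used in the proof, and show that $M(y)$ records the orders of their $L^2$ metrics.

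\subsection{The determinant bundles}

\subsubsection{}
For a vector bundle $\xi$ on $X$, put $\Lc(\xi)=\det Rf_*\xi$. The order of a line bundle $\Lc$ on $\DD$, metrized over $\DD^\times$, is $\ord\|\sigma\|^2$ for a frame $\sigma$. Twisting $\Lc$ by $\Oc(r[0])$ lowers its order by $r$.

For $0\le p\le n+1$ and $t\ne0$, the exact sequence
\begin{equation}\label{eq:abs}
0\to\Omega^{p-1}_{X_t}\xrightarrow{\ df\wedge\ }\Omega^p_X|_{X_t}\to\Omega^p_{X_t}\to0
\end{equation}
identifies $\Lc(\Omega_X^p)_t$ with $\det R\Gamma(\Omega^{p-1}_{X_t})\otimes\det R\Gamma(\Omega^p_{X_t})$. Let $\ell_p$ be the order of $\Lc(\Omega^p_X)$ for the product of the $L^2$ metrics on these two factors, and $q_p$ its order for the product of the Quillen metrics. The torsion is the ratio of the squared Quillen and $L^2$ norms. Hence, once $\ell_p$ and $q_p$ are known to exist, the $t_p$ exist by induction, and
\begin{equation}\label{eq:ratio}
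t_p+t_{p-1}=q_p-\ell_p,\qquad t_{-1}=t_{n+1}=0.
\end{equation}

\subsubsection{}\label{sss:schmid}
We use the following form of Schmid's estimates \cite[Theorem 4.4]{EFM2}. If $X_0$ has simple normal crossings, not necessarily reduced, and the K\"ahler class is rational, then $\det R^qf_*\Omega^p_{X/\DD}(\log)$ has order $\alpha^{p,q}$ for the $L^2$ metric.

The choice of $\omega$ does not matter here. The $L^2$ norm of a Dolbeault class is the least norm of a representative, so another K\"ahler form on $X$ changes it by a bounded factor. We may thus take $[\omega]$ rational. Moreover, the $L^2$ metric depends only on $[\omega|_{X_t}]$, and a blow-up of $X$ with smooth center in $X_0$ carries a rational K\"ahler class with the same restrictions to the smooth fibers.

\subsection{The order of the \texorpdfstring{$L^2$}{L2} metric}

\begin{proposition}\label{prop:L2}
We have $(-1)^p\ell_p=m_p$. Moreover, $m_p=m_{n+1-p}$ and
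\begin{equation}\label{eq:partial}
m_0+\dots+m_p=(-1)^p\alpha^p+\chi(F^{n-p+1}\varphi_f).
\end{equation}
\end{proposition}

\begin{proof}
Write $\chi^p(Z)=\sum_k(-1)^k\dim\Gr^p_FH^k_c(Z)$, and similarly for $X_\infty$. This is additive in the variety $Z$. If $Z$ is smooth and projective, then $\chi^p(Z)=(-1)^p\chi(\Omega^p_Z)=\chi^{\dim Z-p}(Z)$.

By \eqref{eq:les}, the non-integral spectral numbers can be read on $H^*(X_\infty)$. Poincar\'e duality therefore matches those in $\mathrm{Sp}^k$ with those in $\mathrm{Sp}^{2n-k}$ by $\lambda\mapsto n+1-\lambda$. This and \eqref{eq:les} give
\[
(-1)^p\alpha^p=\bigl\langle(p+1-\lambda)\mathbf 1_{(p,p+1)}\bigr\rangle,\qquad
\chi^{n+1-p}(X_\infty)-\chi^{n+1-p}(X_0)=\bigl\langle\mathbf 1_{(p-1,p]}\bigr\rangle.
\]
Consequently
\begin{equation}\label{eq:mp}
m_p=(-1)^p(\alpha^p+\alpha^{p-1})+\chi^{n+1-p}(X_\infty)-\chi^{n+1-p}(X_0),
\end{equation}
and \eqref{eq:partial} follows by summation.

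Suppose first that $E=(X_0)_{\mathrm{red}}$ has simple normal crossings, and let $E_I$, $I\neq\emptyset$, be the intersections of its components. The sequence
\[
0\to\Omega^{p-1}_{X/\DD}(\log)\xrightarrow{\ \frac{df}f\wedge\ }\Omega^p_X(\log E)\to\Omega^p_{X/\DD}(\log)\to0
\]
differs from \eqref{eq:abs} on $X_t$ by the factor $t^{-1}$ in the first map. By \S\ref{sss:schmid}, the order of $\Lc(\Omega^p_X(\log E))$ is thus $\alpha^p+\alpha^{p-1}-\chi(\Omega_{X_t}^{p-1})$. The quotient $\Omega^p_X(\log E)/\Omega^p_X$ has a filtration whose graded pieces are, by taking residues, the sheaves $\Omega^{p-|I|}_{E_I}$. Hence
\[
\ell_p=\alpha^p+\alpha^{p-1}-\chi(\Omega_{X_t}^{p-1})+\sum_I\chi\bigl(\Omega_{E_I}^{p-|I|}\bigr).
\]
After multiplication by $(-1)^p$, the third term becomes $\chi^{n+1-p}(X_\infty)$. Since $\dim E_I=n+1-|I|$, the last sum becomes $\sum_I(-1)^{|I|}\chi^{n+1-p}(E_I)=-\chi^{n+1-p}(X_0)$. By \eqref{eq:mp}, we obtain $(-1)^p\ell_p=m_p$.

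By resolution of singularities, it remains to compare $X$ with its blow-up $\pi\colon X'\to X$ along a smooth $Z\subset X_0$ of codimension $r$ in $X$. We have $\pi_*\Omega^p_{X'}=\Omega^p_X$ and $R^j\pi_*\Omega^p_{X'}=\Omega_Z^{p-j}$ for $0<j<r$, and the other direct images vanish. This is the usual blow-up formula \cite[Proposition 3.3]{GN}, which is local on $X$. Passing to $X'$ therefore lowers $(-1)^p\ell_p$ by $\sum_{0<j<r}\chi^{p-j}(Z)$. It also replaces $Z\subset X_0$ by a $\mathbb P^{r-1}$-bundle, so it lowers \eqref{eq:mp} by $\sum_{0<j<r}\chi^{n+1-p-j}(Z)$. The two sums agree by duality on $Z$.

Finally, relative Serre duality gives $\Lc(\Omega_X^{n+1-p})\simeq\Lc(\Omega_X^p)^{(-1)^{n+1}}$ on $\DD$. For $t\neq0$ it is, up to sign, the product of the Serre dualities for the outer terms of \eqref{eq:abs}, which are $L^2$ isometries. Thus $\ell_{n+1-p}=(-1)^{n+1}\ell_p$, that is, $m_{n+1-p}=m_p$.
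\end{proof}

\section{Quillen metrics and asymptotics of analytic torsion}\label{sec:Quillen}

In this section we show that $C(y)$ records the orders of the Quillen metrics, and we conclude the proof of Theorem \ref{thm:B}.

\subsection{Results on Quillen metrics}
We give $U$ and $H$ the smooth metrics induced by $\omega$, and represent characteristic classes by their Chern--Weil forms. We recall three facts.

\subsubsection{}
For a Hermitian vector bundle $\xi$ on $X$, the order of the Quillen metric on $\Lc(\xi)$ is
\begin{equation}\label{eq:yoshikawa}
\int_F\Td(U)\,\frac{\Td(H)-1}h\,\ch(b^*\xi).
\end{equation}
When the data extend to a compactification, this is \cite[Theorem 1.1]{Y07}. For isolated singularities, \eqref{eq:yoshikawa} equals $(-1)^n\mu\operatorname{rk}\xi/(n+2)!$, with $\mu$ the total Milnor number, and the statement over a disc is \cite[Main Theorem]{Y98}.

\subsubsection{}\label{sss:anomaly}
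On a compact K\"ahler manifold $Z$, the logarithms of the Quillen metrics are additive in an exact sequence of Hermitian bundles, up to the integral of $\Td(T_Z)$ times the Bott--Chern form of the sequence \cite[I, Theorems 0.2 and 0.3]{BGS}. In particular, multiplying the metric of $\xi$ by $e^\phi$ adds
\[
\int_Z\phi\,\frac{1-e^{-dd^c\phi}}{dd^c\phi}\,\Td(T_Z)\ch(\xi)
\]
to the logarithm of the squared Quillen norm.

\subsubsection{}\label{sss:fiber}
The integrals over $X_t$ of a smooth $(n,n)$-form $\gamma$ on $\widehat X$ are bounded. Suppose that $\gamma$ is closed, and that $\sigma$ is a holomorphic section of a Hermitian line bundle, with divisor $D$ supported in the central fiber. Then
\[
\int_{X_t}\log\|\sigma\|^2\,\gamma=\Bigl(\int_D\gamma\Bigr)\log|t|^2+O(1).
\]
This consequence of the Poincar\'e--Lelong formula is \cite[Lemma 4.1]{Y07}, whose proof is local on the base.

\subsection{The order of the Quillen metric}

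\begin{proposition}\label{prop:Q}
We have $\sum_p(-y)^pq_p=C(y)$.
\end{proposition}

\begin{proof}
From \eqref{eq:gauss} we get an exact sequence of smooth Hermitian bundles on $\widehat X$,
\[
0\to H^{-1}\otimes\Lambda^{p-1}U^\vee\to b^*\Omega_X^p\to\Lambda^pU^\vee\to0.
\]
Its Bott--Chern form is smooth on $\widehat X$, so it contributes a bounded term. The section $df$ of $H^{-1}$ has divisor $F$. On $X_t$ it identifies this sequence with \eqref{eq:abs}, except that the metric of $\Omega^{p-1}_{X_t}$ is multiplied by $|df|^2$. As $dd^c\log|df|^2=h$ on $X_t$, the three facts above give
\[
q_p=\int_F\Td(U)\Bigl(\frac{\Td(H)-1}h\,\ch(b^*\Omega^p_X)-\frac{1-e^{-h}}h\,\ch(\Lambda^{p-1}U^\vee)\Bigr).
\]
Now $\Td(U)\sum_p(-y)^p\ch(\Lambda^pU^\vee)=\prod_ig(x_i)$. Replacing $U^\vee$ by $b^*\Omega_X$ in this sum multiplies it by $1-ye^{-h}$. The proposition follows from
\[
(\Td(H)-1)(1-ye^{-h})+y(1-e^{-h})=g(h)-(1-y)=g(h)-g(0).\qedhere
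\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Multiply \eqref{eq:ratio} by $(-y)^p$, sum over $p$, and apply Propositions \ref{prop:L2} and \ref{prop:Q}.
\end{proof}

\subsection{Case of isolated singularities}
The next statement is not needed for Theorem \ref{thm:A}. It recovers the leading coefficients of the torsions found in \cite[\S4.2]{EF}. Let $\Euler mk$ be the number of permutations of $m$ letters with $k$ descents.

\begin{corollary}\label{cor:euler}
If the singularities are isolated, with spectral numbers $\lambda_1,\dots,\lambda_\mu$, then $(-1)^{n-p}t_p$ is equal to
\begin{equation}\label{eq:Dp}
D_p=\frac{\mu}{(n+2)!}\sum_{k\le p}\Euler{n+2}k-\#\{j:\lambda_j\le p\}-\sum_{p<\lambda_j<p+1}(p+1-\lambda_j).
\end{equation}
\end{corollary}

\begin{proof}
Here $b^*T_X$ is trivial near $F$, so $g(h)\prod_ig(x_i)=(1-y)^{n+1}$ on $F$. Also, $\int_Fh^n$ is the multiplicity of the Jacobian ideal, which is $\mu$. Writing $[h^k]$ for the coefficient of $h^k$, we find
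\[
C(y)=-\mu(1-y)^{n+2}\,[h^{n+2}]\frac{1-e^{-h}}{1-ye^{-h}}
=\frac{(-1)^n\mu}{(n+2)!}\,(1-y)^{n+3}\sum_{k\ge1}k^{n+2}y^{k-1}.
\]
By Euler's identity, $(1-y)^{n+3}\sum_{k\geq 1}k^{n+2}y^{k-1}=\sum_k\Euler{n+2}ky^k$. It remains to divide \eqref{eq:main} by $1-y$ and compare coefficients.
\end{proof}

\section{The asymptotic behavior of the BCOV invariant}\label{sec:BCOV}

In this section we expand \eqref{eq:main} at $y=1$ and deduce Theorem \ref{thm:A}.

\subsection{The second order expansion}

\begin{lemma}\label{lem:second}
For every degeneration, $\int_Fc_n(U)=\chi(\varphi_f)$ and
\[
\sum_p(-1)^pp\,t_p=\frac12\sum_p(p-\rho)^2m_p-\frac{n+3}{24}\chi(\varphi_f)-\frac1{12}\int_Fc_1(b^*T_X)\,c_{n-1}(U).
\]
\end{lemma}

\begin{proof}
Put $y=e^u$. Then $e^{-u/2}g(x)=x\cosh\frac u2-x\coth\frac x2\,\sinh\frac u2$, so that modulo $u^3$
\begin{align*}
e^{-u/2}g(x)&\equiv\Bigl(1+\frac{u^2}8\Bigr)x-u\Bigl(1+\frac{x^2}{12}+\cdots\Bigr),\\
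e^{-u/2}\,\frac{g(h)-g(0)}h&\equiv\Bigl(1+\frac{u^2}8\Bigr)-u\Bigl(\frac h{12}+\cdots\Bigr).
\end{align*}
In the product defining $C$, the first terms already have total degree $n$. Replacing one of them by a term linear in $u$ changes the degree by one of $-1,1,3,\dots$. To stay in degree $n$ modulo $u^3$, we must make either no replacement, or two replacements with changes $-1$ and $1$. The latter contribute $u^2/12$ times
\[
\sum_{i\ne j}x_j^2\prod_{k\ne i,j}x_k+h\,c_{n-1}(U)=c_1(b^*T_X)\,c_{n-1}(U)-n\,c_n(U).
\]
As $\frac{n+1}8-\frac n{12}=\frac{n+3}{24}$, we get
\[
e^{-\rho u}C(e^u)\equiv\Bigl(1+\frac{n+3}{24}u^2\Bigr)\int_Fc_n(U)+\frac{u^2}{12}\int_Fc_1(b^*T_X)\,c_{n-1}(U).
\]
On the other hand, the symmetry of the $m_p$ gives
\[
e^{-\rho u}M(e^u)\equiv\chi(\varphi_f)+\frac{u^2}2\sum_p(p-\rho)^2m_p.
\]
Multiply \eqref{eq:main} by $e^{-\rho u}$. The constant terms give the first claim, and the linear terms give $\sum_p(-1)^pt_p=0$. The left side is then $-u^2\sum_p(-1)^pp\,t_p$ modulo $u^3$, which gives the second claim.
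\end{proof}

\subsubsection{}
The second moment in the lemma can be rewritten in two ways. First, linear interpolation of $(p-\rho)^2$ between consecutive integers gives
\begin{equation}\label{eq:interp}
\sum_p(p-\rho)^2\max(0,1-|\lambda-p|)=(\lambda-\rho)^2+\frac16-\widetilde B_2(\lambda).
\end{equation}
Second, for any numbers $w_0,\dots,w_{n+1}$ with $w_p=w_{n+1-p}$, we have
\begin{equation}\label{eq:fold}
\frac12\sum_p(p-\rho)^2w_p=\frac\epsilon8\sum_pw_p+\sum_{0\le2p<n}(n-2p)(w_0+\dots+w_p).
\end{equation}
Indeed, $\sum_{j\le p<n/2}(n-2p)=(j-\rho)^2-\epsilon/4$ for each integer $0\le j\le\rho$.

\subsection{Proof of Theorem \ref{thm:A}}
Take $[\omega]$ integral. The covolume factor in the definition of the BCOV invariant is then constant in $t$ \cite[Proposition 4.2]{EFM2}. Up to a constant factor, the definition \cite[\S5]{EFM2} reads
\[
\tau_{\mathrm{BCOV}}(X_t)=A(t)\prod_p\tau(X_t,\Omega^p_{X_t})^{(-1)^pp},
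\]
where
\[
\log A(t)=\frac{\chi(X_\infty)}{12}\log\|\eta_t\|^2_{L^2}-\frac1{12}\int_{X_t}\log|\eta_t|^2\,c_n(T_{X_t}).
\]

\subsubsection{}
The bundle $f_*K_{X/\DD}$ is unchanged on passing to a normal crossings model, where it is dual to $R^nf_*\Oc_X$. Hence $\ord\|\eta_t\|^2_{L^2}=-\alpha^{0,n}$ by \S\ref{sss:schmid}. The pointwise norm is $|\eta_t|=|df\wedge\eta|/|df|$, and $df\wedge\eta$ is a section of $K_X$ with divisor $B$. By \S\ref{sss:fiber} and Lemma \ref{lem:second},
\[
\ord A=-\frac{\chi(X_\infty)}{12}\alpha^{0,n}-\frac1{12}\int_{b^*B}c_n(U)+\frac1{12}\chi(\varphi_f).
\]
We add this to the formula of Lemma \ref{lem:second}. Since $c_1(T_X)=-[B]$ and $h=-[F]$, the two integrals combine into
\[
\int_Fc_1(b^*T_X)\,c_{n-1}(U)+\int_{b^*B}c_n(U)=\int_{b^*B}\bigl(h\,c_{n-1}(U)+c_n(U)\bigr)=\int_Bc_n(T_X).
\]
We obtain \eqref{eq:kappa}, with
\[
\kloc=\frac12\sum_p(p-\rho)^2m_p-\frac{n+1}{24}\chi(\varphi_f).
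\]
Now \eqref{eq:interp} gives \eqref{eq:loc1}, while \eqref{eq:fold} and \eqref{eq:partial} give \eqref{eq:loc2}.

\subsubsection{}
The last assertion is obtained as in \cite{EF}. Since $\eta$ is a frame, $B$ does not contain the whole fiber, so $B=0$ if $X_0$ is integral. In that case $\ord\|\eta_t\|^2_{L^2}=\operatorname{lct}(X,X_0)-1$ by \cite[Theorem A]{EFM1}. A reduced Du Bois hypersurface has log canonical threshold $1$ \cite{Saito}, and hence $\alpha^{0,n}=0$. If $X_0$ has canonical singularities, then it is normal and connected, and its singularities are rational, hence Du Bois. \qed

\subsection{Germs of isolated singularities}\label{subsec:germs}
For an arbitrary isolated germ, the definition in \cite[\S6.4]{EF} is
\[
(-1)^{n+1}\kloc=\sum_{0\le2p<n}(n-2p)D_p-\frac\mu{12},
\]
with $D_p$ as in \eqref{eq:Dp}. We have $D_p=w_0+\dots+w_p$ for
\[
w_p=\frac\mu{(n+2)!}\Euler{n+2}p-\sum_j\max(0,1-|\lambda_j-p|).
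\]
These numbers have sum zero. They are symmetric, because the Eulerian numbers and the spectrum are. The number of descents of a random permutation of $n+2$ letters has mean $\rho$ and variance $(n+3)/12$. So \eqref{eq:fold} and \eqref{eq:interp} yield
\[
(-1)^{n+1}\kloc=\frac\mu2\Bigl(\frac{n+3}{12}-V_f-\frac16+\beta_f\Bigr)-\frac\mu{12},
\]
which is \eqref{eq:germ}.

\section{Positivity for special geometries}\label{sec:BP}

In this section we prove Theorem \ref{thm:C}. As in \cite{EF}, we start by inserting \eqref{eq:hertling} into \eqref{eq:germ}:
\begin{equation}\label{eq:lower}
(-1)^{n+1}\,12\,\kloc\ge\mu\,(\lambda_{\min}-1+6\beta_f).
\end{equation}
Since $\widetilde B_2\ge-1/12$, this settles case (1).

\subsection{The Bernoulli sum of a Brieskorn--Pham singularity}

\subsubsection{}
Let $f=\sum_iz_i^{a_i}$, with $a_i\ge2$. Its spectral numbers are the sums $\sum_ik_i/a_i$ with $0<k_i<a_i$. Hence $\lambda_{\min}=\sum_i1/a_i$ and $V_f=\sum_i(a_i-2)/(12a_i)$, so \eqref{eq:hertling} and \eqref{eq:lower} hold. Put
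\[
L=\operatorname{lcm}(a_0,\dots,a_n),\qquad d=L(\lambda_{\min}-1)=\sum_i\frac L{a_i}-L.
\]
Suppose that $f=0$ is terminal. Reid's criterion \cite[Theorem 4.6]{Reid} requires the sum of the entries of a primitive vector of positive integral weights to exceed the weighted order of $f$ by more than $1$. For the weights $L/a_i$ this says that $d\ge2$. By \eqref{eq:lower}, we have to show that
\begin{equation}\label{eq:goal}
6L\mu\beta_f>-d\mu.
\end{equation}

\subsubsection{}
Let $G=\prod_i\ZZ/a_i\ZZ$, and let $\theta\colon G\to\QQ/\ZZ$ be the homomorphism $k\mapsto\sum_ik_i/a_i$. The support of an element of $G$ is the set of indices of its non-zero entries. Let $G^\circ$ be the set of the $\mu$ elements of full support, so that $\mu\beta_f=\sum_{k\in G^\circ}\widetilde B_2(\theta(k))$. Let $\Delta\subset G$ be the cyclic group of order $L$ generated by $e=(1,\dots,1)$. We consider
\[
P=\{(k,v)\in\ker\theta\times\Delta:\ \supp k\text{ and }\supp v\text{ are complementary}\}.
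\]

\begin{lemma}\label{lem:count}
We have $\displaystyle 6L\mu\beta_f=\sum_{(k,v)\in P}(-1)^{|\supp v|}$.
\end{lemma}

\begin{proof}
For $I\subset\{0,\dots,n\}$, let $G_I$ be the subgroup of elements supported in $I$, and let $L_I=\operatorname{lcm}(a_i:i\in I)$. The image $\theta(G_I)$ is cyclic of order $L_I$, and the sum of $\widetilde B_2$ over it is $1/(6L_I)$. Also, $L/L_I$ is the number of elements of $\Delta$ that vanish on $I$. Thus
\[
6L\sum_{k\in G_I}\widetilde B_2(\theta(k))=|G_I\cap\ker\theta|\cdot|G_{I^c}\cap\Delta|.
\]
Multiply by $(-1)^{|I^c|}$ and sum over $I$. By inclusion--exclusion, the left side gives $6L\mu\beta_f$. On the right, a pair $(k,v)\in\ker\theta\times\Delta$ is counted with weight $\sum(-1)^{|I^c|}$, the sum being over $\supp k\subset I\subset(\supp v)^c$. This weight vanishes unless the two bounds coincide.
\end{proof}

The signed count has the form of Vafa's Euler characteristic of a Landau--Ginzburg orbifold \cite{Vafa}. Treating monomials $k$ and symmetries $v$ as elements of one group, as we do next, is familiar from Berglund--H\"ubsch duality \cite{Krawitz}.

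\subsection{Proof of Theorem \ref{thm:C}(2)}
Consider the map
\[
P\to G^\circ,\qquad(k,v)\mapsto k+v.
\]
On each fiber, $k$ determines $v$ and lies in a fixed coset of $K=\Delta\cap\ker\theta$. Since $\theta(e)=d/L$, the cyclic group $K$ has order $\gcd(d,L)\le d$. Hence $|P|\le d\mu$, and Lemma \ref{lem:count} gives $6L\mu\beta_f\ge-d\mu$.

Suppose that equality holds. Then every fiber has $d=|K|$ elements, and $|\supp v|$ is odd throughout $P$. As $(0,e)\in P$, the integer $n$ is even, so $n\ge4$. The fiber over $e$ consists of all the pairs $(k,e-k)$ with $k\in K$, so all entries of all $k\in K$ are $0$ or $1$. Take a generator $k$ of $K$; it is non-zero because $d\geq2$. Considering $-k$, we see that $a_i=2$ for $i\in\supp k$. Thus $d=2$. Moreover, $\theta(k)=0$ forces $|\supp k|\ge2$, so we may assume that $a_0=a_1=2$. But then
\[
d=\sum_{i=2}^n\frac L{a_i}\ge n-1\ge3,
\]
a contradiction. This proves \eqref{eq:goal}. \qed

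\section{A direct obstruction to smooth fillings}\label{sec:fill}

In this section we prove Theorem \ref{thm:D}, whose hypotheses we assume throughout. The fiber $X_0$ is integral, so $B=0$ and the form $\Omega=df\wedge\eta$ trivializes $K_X$.

\subsection{Periods near a singular point}

\begin{lemma}\label{lem:period}
Some period $\int_{\gamma_t}\eta_t$, with $\gamma_t\in H_n(X_t,\CC)$ a flat multivalued family, is not a single-valued function of $t$.
\end{lemma}

\begin{proof}
Otherwise, the class $[\eta_t]\in H^n(X_t,\CC)$ is invariant under monodromy for each $t\ne0$. As $X$ is smooth and $f$ is projective, the local invariant cycle theorem \cite[Theorem 11.43]{PS} shows that this class comes from $H^n(X,\CC)$. It therefore vanishes on the Milnor fiber at a singular point $x$, which lies in a ball of $X$.

By Brieskorn \cite{Brieskorn} and Sebastiani \cite{Sebastiani}, division by $df$ embeds $\Omega^{n+1}_{X,x}/df\wedge d\Omega^{n-1}_{X,x}$ into the germs of sections of the cohomology bundle of the Milnor fibration. So $\Omega\in df\wedge d\Omega_{X,x}^{n-1}$. This is impossible, since $df$ vanishes at $x$ and $\Omega$ does not.
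\end{proof}

\subsection{The deck transformation of a filling}
Suppose that $Y\to\DD$ is a birational smooth filling, for the base change $t=s^N$. Put
\[
X'=\{(x,s)\in X\times\DD:f(x)=s^N\},\qquad\sigma(x,s)=(x,\zeta s),\qquad\zeta=e^{2\pi i/N}.
\]
Pull back a K\"ahler form of $Y_0$ by a smooth retraction $Y\to Y_0$, and perturb it slightly. After shrinking $\DD$, we obtain a closed real $2$-form $\varpi$ on $Y$, with rational class, which on the fibers is uniformly close to a positive $(1,1)$-form. In particular, $[\varpi]$ has positive degree on every compact curve in $Y$.

\subsubsection{}
We first assemble the fiberwise maps, by a standard argument with cycle spaces.

\begin{lemma}\label{lem:spread}
After a further finite base change, there is a bimeromorphic map $\phi\colon Y\dashrightarrow X'$ over $\DD$. It is an isomorphism in codimension one.
\end{lemma}

\begin{proof}
Consider the Barlet space of non-zero compact $n$-cycles in the fibers of $Y\times_\DD X'\to\DD$ \cite{BM}. It has countably many irreducible components. The integral of $(\varpi+\omega)^n$ over a cycle is locally constant on this space, and it bounds the volume up to a fixed factor. By Bishop's compactness theorem \cite{Bishop}, each component is therefore proper over $\DD$.

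Some component contains graphs of bimeromorphic maps over uncountably many $s$, and hence surjects onto $\DD$. Being reduced and irreducible is a Zariski open condition on cycles, and the degrees over the two factors are locally constant for $s\ne0$. So the points of a dense Zariski open subset of this component are graphs of bimeromorphic maps. Choose a holomorphic arc through a point over $0$ whose other points lie in that subset. The arc defines the base change, and its family of cycles defines $\phi$.

The space $X'$ has isolated hypersurface singularities, which are algebraizable. They lie on the Cartier divisor $X_0$, which has canonical singularities. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(X',X_0)$ is purely log terminal. Its exceptional discrepancies are integers, hence non-negative, and so $X'$ is terminal.

Both $K_Y$ and $K_{X'}$ are trivial. On a common resolution $W$, the pull-back of a trivialization of either one generates $H^0(W,K_W)$ over $\Oc(\DD)$. The two pull-backs thus have the same divisor. By terminality, its components are exactly the exceptional divisors over $Y$, and also exactly those over $X'$.
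\end{proof}

\subsubsection{}
The next lemma is where $n\ge3$ is used. Its second half is the argument of Matsusaka--Mumford and Fujiki that a map preserving a positive class is regular \cite{MM,Fujiki}.

\begin{lemma}\label{lem:deck}
The map $\psi=\phi^{-1}\sigma\phi$ is an automorphism of $Y$, and it is the identity on $Y_0$.
\end{lemma}

\begin{proof}
Removing an analytic subset of codimension at least two from a manifold does not change $H^2$. The links of the singular points of $X'$ are $(n-1)$-connected \cite[Theorem 5.2]{Milnor}, hence $2$-connected. With rational coefficients, we therefore have
\[
H^2(Y)\simeq H^2(X'_{\mathrm{reg}})\simeq H^2(X')\simeq H^2(X_0).
\]
Since $\sigma$ is the identity on $X_0$, it follows that $\psi^*[\varpi]=[\varpi]$ on the open set where $\psi$ is an isomorphism.

Let $\Gamma$ be a projective resolution of the graph of $\psi$, bijective over that open set, with projections $p_1,p_2\colon\Gamma\to Y$. Then $p_2^*[\varpi]-p_1^*[\varpi]$ is the class of a $\QQ$-divisor $Z$ that is exceptional for both projections. By the positivity of $[\varpi]$, the divisor $Z$ is $p_1$-nef and $-Z$ is $p_2$-nef. The negativity lemma says that an exceptional, relatively nef divisor is $\le0$; see \cite[Lemma 3.39]{KM}, or \cite[Lemma 1.3]{JWang} for analytic spaces. Hence $Z=0$, and every curve contracted by $p_1$ is contracted by $p_2$.

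All the fibers $Y_s$ are K\"ahler and, by Lemma \ref{lem:spread}, Moishezon. They are thus projective. A positive-dimensional fiber of the first projection of the graph would then contain a curve, and a curve of $\Gamma$ above it would be contracted by $p_1$ but not by $p_2$. So this projection is finite and bimeromorphic, and $\psi$ is holomorphic. Finally, $\psi^N=\mathrm{id}$, and $\psi$ fixes a general point of $Y_0$ because $\phi$ is an isomorphism there.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
Suppose that a filling exists, and keep the notation above. The pull-back of $\eta$ to $X'$ is $\sigma$-invariant. It corresponds under $\phi$ to a $\psi$-invariant relative $n$-form $\eta^Y$ on $Y$.

Let $\gamma_t$ be a flat multivalued family of $n$-cycles on $X_t$. After shrinking $\DD$, a common resolution $W$ of $Y$ and $X'$ is smooth over $\DD^\times$, and $W_s$ maps bimeromorphically onto $Y_s$ and $X_{s^N}$. Over a sector in $s$, lift $\gamma_{s^N}$ to a flat family in $H_n(W_s,\CC)$ and push it to $Y_s$. We get a class $\delta\in H_n(Y,\CC)\simeq H_n(Y_s,\CC)$ such that
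\[
\int_{\gamma_{s^N}}\eta_{s^N}=\int_\delta\eta^Y_s.
\]
The right side is holomorphic on the whole disc. By Lemma \ref{lem:deck}, $\psi$ maps $Y_s$ isomorphically to $Y_{\zeta s}$ and acts trivially on $H_n(Y,\CC)=H_n(Y_0,\CC)$. So the right side is invariant under $s\mapsto\zeta s$, and it is a single-valued function of $t$. This holds for every $\gamma_t$, contradicting Lemma \ref{lem:period}. \qed

\end{document}
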